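\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A stretched exponential lower bound for centerpole sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_k(G)$ be the least number of points of an abelian group $G$ such that every $k$-coloring of $G$ has an unbounded monochromatic set symmetric about one of these points. For $G=\Z^n$ with $n\ge k$, the known upper bounds were exponential in $k$ and the known lower bounds at most quadratic. We prove that $c_k(\Z^n)\ge\exp(k^\alpha)$ for all large $k$ and all $n$, where $\alpha>0$ is an absolute constant. The same bound holds for every abelian topological group with totally bounded Boolean subgroup, and for Borel colorings if the group is Polish.
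\end{abstract}
\maketitle

\section{Introduction}

Banakh and Protasov \cite{BP} showed that every $k$-coloring of $\Z^k$ has an infinite monochromatic set that is symmetric about one of the $2^k$ points of $\{0,1\}^k$. It is natural to ask how many centers are really needed. We use the terminology of Banakh and Chervak \cite{BC}.

\begin{definition}
Let $G$ be an abelian topological group. A set $C\subset G$ is \emph{$k$-centerpole} if every $k$-coloring of $G$ has a monochromatic set $M$ which is not totally bounded and satisfies $M=2c-M$ for some $c\in C$. The least size of such a set is $c_k(G)$, and $c_k(G)=\infty$ if there is none. Allowing only Borel colorings gives the number $c^B_k(G)\le c_k(G)$.
\end{definition}

If the subgroup $G[2]=\{x:2x=0\}$ is not totally bounded, then $\{0\}$ is $k$-centerpole for all finite $k$, so this case has to be excluded. Banakh \cite{Ba} proved that $\frac12k(k+1)\le c_k(\Z^k)<2^k$. In \cite[Theorem 3]{BC} the lower bound was raised to $\frac12(k^2+3k-4)$, and the bound $c_k(\Z^n)\ge k+4$ was obtained for all $n\ge k\ge4$. The gap between polynomial and exponential growth is the subject of \cite[Problem 3]{BC}. To our knowledge no lower bound better than quadratic has appeared since. Our main result rules out polynomial growth in all dimensions at once.

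\begin{theorem}\label{main}
There is an absolute constant $\alpha>0$ such that, for all sufficiently large $k$, every abelian topological group $G$ with totally bounded $G[2]$ satisfies
$$c_k(G)\ge\exp(k^\alpha).$$
If $G$ is also Polish, then $c_k^B(G)\ge\exp(k^\alpha)$.
\end{theorem}

In particular, $k^\alpha\le\ln c_k(\Z^n)\le k$ for all $n\ge k$, which determines $\ln\ln c_k(\Z^n)$ up to a constant factor. Equivalently, any $N$ centers are defeated by a coloring with $(\log N)^{O(1)}$ colors, whatever the rank of the group and the additive relations between the centers. Our exponent $\alpha$ is small, and we do not determine the best one.

Theorem~\ref{main} follows from a statement about Euclidean space. From now on $d$ is a sufficiently large integer, all implied constants are absolute, and
$$S=-S\subset\R^d,\qquad 0\in S,\qquad |S|\le\exp(d^{1/4}),\qquad \e=d^{-1/3}.$$

\begin{theorem}\label{coloring}
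There are a finite union of hyperplanes $\cH\subset\R^d$ and a coloring of $\R^d\setminus\cH$ with $d^{O(1)}$ colors such that $x$ and $y$ have different colors whenever $x+y\in S$.
\end{theorem}

The coloring is assembled from odd functions that are nearly invariant under translations by $S$. We call a number \emph{moderate} if it is at most $\exp(d^{O(1)})$. A function or set has \emph{complexity at most $D$} if it, or its indicator, is constant on the regions cut out by some $D$ hyperplanes. Its values on these hyperplanes are ignored.

\begin{definition}
An \emph{edge distribution} is a random pair $(X,s)\in\R^d\times S$ such that $X$ is bounded and absolutely continuous, and the pairs $(X,s)$, $(X+s,-s)$ and $(-X,-s)$ have the same law.
\end{definition}

\begin{theorem}\label{cut}
For every edge distribution there is an odd function $f:\R^d\to\{-1,1\}$ of moderate complexity with $\Prob\big(f(X)\ne f(X+s)\big)\le9\e$.
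\end{theorem}

Theorem~\ref{cut} is the heart of the paper. Its point is the bound on complexity, which does not depend on the range of scales present in $S$ or in the law of $X$. To prove it we observe $X$ through smaller and smaller ellipsoidal windows, chosen so that $X$ and $X+s$ almost always get the same ones. The observations carry at most $\ln|S|$ units of information about $s$. Hence at some stage the law of $X$ looks the same near $X$ as near $X+s$, and any asymmetry of this local picture gives a nearly invariant odd function. If there is no asymmetry, composing reflections shows that the law of $X$ is smooth at a suitable scale. One of its $d$ conditional quantile functions is then nearly invariant.

The closest analogue of Theorem~\ref{main} that we know is a recent theorem of Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV}. They raised the lower bound for the number of vertices of a triangulation of $\R\mathrm P^d$ from quadratic to $\exp(\Omega(\sqrt d))$. Their method bounds a topological index and does not produce colorings, and we do not use it.

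Several of our tools are borrowed. Lemma~\ref{interior} is a form of the interior point problem of differential privacy \cite{BNS,BNSV}, solved with the exponential mechanism \cite{MT}. Combining conditional quantiles with the chain rule follows Talagrand \cite{Ta}. The alternative between flatness and asymmetry across scales is in the spirit of Hochman \cite{Ho}. The iteration in Lemma~\ref{detector} follows Trevisan \cite{Tr}, and the rounding in Section~\ref{s:coloring} adapts that of Karger, Motwani and Sudan \cite{KMS}.

Section~\ref{s:prelim} collects standard facts and reduces Theorem~\ref{cut} to the construction of a measure-valued function. The windows are built in Sections~\ref{s:chains} and~\ref{s:windows}. Theorems~\ref{cut}, \ref{coloring} and~\ref{main} are proved in Sections~\ref{s:cut}, \ref{s:coloring} and~\ref{s:main}. Section~\ref{s:open} lists some open problems.

\section{Preliminaries and detectors}\label{s:prelim}

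We write $\|\cdot\|$ for the total variation norm of a signed measure, which is the $L^1$ norm of its density. Ellipsoids are centered at $0$. An ellipsoid $E$ defines a Euclidean norm $|\cdot|_E$ and a standard Gaussian measure $\gamma_E$. We use the following standard facts.
\begin{itemize}
\item Translation by $v$ changes $\gamma_E$ by at most $|v|_E$ in norm. If $E'\subset E$, then $\gamma_E$ is the convolution of $\gamma_{E'}$ with a centered Gaussian measure.
\item \emph{Pinsker's inequality.} If the conditional mutual information $I(s;Y\mid Z)$ is at most $\iota$, then $\E\|\mathrm{law}(Y\mid Z,s)-\mathrm{law}(Y\mid Z)\|\le\sqrt{2\iota}$.
\item \emph{Correlated sampling} \cite{KT}. Finitely many probability measures on a finite set can be coupled so that the samples from any two of them, $\pi$ and $\pi'$, differ with probability at most $\|\pi-\pi'\|$.
\item \emph{The net theorem} \cite{HW}. Given a probability measure and a family of sets of VC dimension $v$, some $O(v\theta^{-1}\log\theta^{-1})$ points meet every set of the family that has measure at least $\theta\le\frac12$. Such points form a \emph{$\theta$-net}.
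\item Any $n$ hyperplanes cut $\R^d$ into at most $(n+1)^d$ regions.
\end{itemize}

\begin{lemma}\label{simplex}
Let $z_0,\dots,z_m$, $m>d$, be independent points with the same absolutely continuous law. Let $\Delta$ be a simplex of maximal volume with vertices among $z_1,\dots,z_m$. With probability at least $1-\frac{d+1}{m+1}$, all barycentric coordinates of $z_0$ with respect to $\Delta$ lie in $[-1,1]$.
\end{lemma}

\begin{proof}
Otherwise, replacing a vertex of $\Delta$ by $z_0$ increases the volume. Then $z_0$ is a vertex of every simplex of maximal volume spanned by $z_0,\dots,z_m$. At most $d+1$ of the $m+1$ points have this property.
\end{proof}

Fix an edge distribution and put $R=d^{40}$. Null sets are ignored in Sections~\ref{s:prelim}--\ref{s:cut}. A \emph{moderate partition} is a family $\cP=-\cP$ of moderately many non-overlapping convex polytopes, each with moderately many facets, that covers the range of $X$.

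\begin{definition}
A \emph{detector} is an odd map $F$ from the range of $X$ to the signed measures on some space, with $\|F\|\le2$ and $a:=\E\|F(X)\|\ge R^{-1}$, such that
\begin{itemize}
\item[(D1)] $\E\|F(X)-F(X+s)\|\le\e a$;
\item[(D2)] there is a moderate partition $\cP$ such that $\|F(x)-F(x')\|\le\e a$ whenever $x$ and $x'$ lie in the same cell.
\end{itemize}
\end{definition}

\begin{lemma}\label{detector}
If every edge distribution has a detector, then Theorem~\ref{cut} holds.
\end{lemma}

\begin{proof}
Replace $F$ by its conditional mean on each cell of $\cP$, and by $0$ on the cells of probability less than $\e a/|\cP|$. The new map $\tilde F$ is odd and $\E\|F(X)-\tilde F(X)\|\le3\e a$. Therefore
$$\E\|\tilde F(X)-\tilde F(X+s)\|\le7\e a\le8\e\,\E\|\tilde F(X)\|.$$
Write the finitely many measures $\tilde F(x)$ as densities $\varphi(x,\omega)$ with respect to one measure. For $\tau>0$ let $f_{\omega,\tau}(x)$ be the sign of $\varphi(x,\omega)$ if $|\varphi(x,\omega)|>\tau$, and $0$ otherwise. Integrating $|f_{\omega,\tau}(x)|$ and $|f_{\omega,\tau}(x)-f_{\omega,\tau}(x')|$ over $\omega$ and $\tau$ gives $\|\tilde F(x)\|$ and $\|\tilde F(x)-\tilde F(x')\|$. So some $f_1=f_{\omega,\tau}$ satisfies
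$$\E|f_1(X)-f_1(X+s)|\le8\e\,\E|f_1(X)|,\qquad \E|f_1(X)|\ge\e a/|\cP|.$$
The function $f_1$ is odd and has moderate complexity. Among the edges $(X,X+s)$ with an end in its support, a fraction at most $8\e$ have ends with different values of $f_1$.

Conditioning on $f_1(X)=f_1(X+s)=0$ gives a new edge distribution, from which we obtain $f_2$, and so on. After moderately many steps the remaining edges have probability at most $\e$. Let $f(x)$ be the first nonzero value among $f_1(x),f_2(x),\dots$, or the sign of the first coordinate of $x$ if there is none. Then $f$ has the required properties.
\end{proof}

\section{Ellipsoids inside interlacing chains}\label{s:chains}

Two non-increasing sequences of numbers $(a_i)_{i=0}^n$ and $(b_i)_{i=0}^n$ \emph{interlace} if $a_{i+1}\le b_i$ and $b_{i+1}\le a_i$ for all $i<n$. We use the same word for chains of sets, ordered by inclusion. In this section we choose an object between the two ends of each chain, in such a way that interlacing chains usually receive exactly the same object.

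\begin{lemma}\label{interior}
Let $0<\theta<1$, $h\in\mathbb N$ and $n\ge144\,\theta^{-1}\ln(h+1)$. Consider a family of non-increasing sequences $(a_i)_{i=0}^n$ whose terms take fewer than $2^h$ values altogether. There are random numbers $\rho(a)\in[a_n,a_0]$ such that $\Prob(\rho(a)\ne\rho(b))\le\theta$ whenever $a$ and $b$ interlace.
\end{lemma}

\begin{proof}
We may assume that the values form an initial segment of the positive integers. If $2^v$ is the largest power of $2$ dividing $r$, let $J_r$ be the open interval $(r-2^v,r+2^v)$. Put
$$q_a(r)=\min\Big\{\#\{i:a_i\le r\},\ \#\{i:a_i\ge r\},\ \#\{i:a_i\in J_r\}-\tfrac{n+1}2\Big\}.$$
If $q_a(r)>0$, then $r\in[a_n,a_0]$. Intervals $J_r$ with the same $v$ are disjoint, so $q_a(r)>0$ for at most $h$ integers $r$. Let $j=\lfloor n/8\rfloor$. The integer $r\in[a_{n-j},a_j]$ with the largest $v$ satisfies $J_r\supset[a_{n-j},a_j]$, and hence $q_a(r)\ge n/8$.

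Let $\beta=\theta/18$ and $w_a(r)=\max\{e^{\beta q_a(r)}-1,0\}$. Then $\|w_a\|\ge h$. If $a$ and $b$ interlace, then $|q_a-q_b|\le2$, so $|w_a(r)-w_b(r)|\le3\beta(w_a(r)+1)$. At most $2h$ of these differences are nonzero, whence $\|w_a-w_b\|\le9\beta\|w_a\|$. The normalized measures therefore differ by at most $18\beta=\theta$, and correlated sampling finishes the proof.
\end{proof}

\begin{lemma}\label{ellipsoid}
Let $\eta=R^{-7}$ and $n=d^4/\eta$. Consider a family of moderately many chains $K=(K_0\supset\dots\supset K_n)$ of origin-symmetric convex bodies in $\R^d$. There are random ellipsoids $E(K)$ such that
$$E(K)\subset K_0,\qquad K_n\subset\Gamma E(K),\qquad\text{where }\Gamma=d^{O(d^2)},$$
and $\Prob(E(K)\ne E(K'))\le\eta$ whenever $K$ and $K'$ interlace.
\end{lemma}

\begin{proof}
Let $\theta=\eta/d^2$. Lemma~\ref{interior} applies to moderate families of sequences indexed by $0,\dots,n_0$, for some $n_0=O(\theta^{-1}\log d)$. Note that $d(n_0+1)\le n$. Put
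$$A_0=B_0=1,\qquad A_j=3A_{j-1}/\theta,\qquad B_j=2dA_jB_{j-1}.$$
By induction on $j\le d$ we assign to chains in $\R^j$ with more than $j(n_0+1)$ terms random bases $v_1,\dots,v_j$ with three properties:
\begin{itemize}
\item $v_i\in A_jK_0$ for all $i$;
\item every point of the last body has coordinates at most $B_j$ in absolute value in this basis;
\item interlacing chains get different bases with probability at most $j^2\theta$.
\end{itemize}

The case $j=0$ is trivial. For $j\ge1$ let $e$ be the last coordinate vector, and let $a_i=\max\{t:te\in K_i\}$. Use Lemma~\ref{interior} to choose $\rho\in[a_{n_0},a_0]$, and put $v_j=\rho e\in K_0$. Apply the inductive hypothesis to the projections of $K_{n_0+1},K_{n_0+2},\dots$ along $e$. Lift the resulting basis to vectors $v_1',\dots,v'_{j-1}\in A_{j-1}K_{n_0+1}$. Obtain $v_i$ by rounding the last coordinate of $v'_i$ down to the set $(2A_{j-1}\rho/\theta)(\Z+\sigma)$, where $\sigma\in[0,1]$ is a fresh uniform number common to all chains.

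Each $v_i-v_i'$ is a multiple of $v_j$ with coefficient at most $2A_{j-1}/\theta$ in absolute value. This gives the first property.

Let $z$ lie in the last body. There are $b_i$ with $|b_i|\le B_{j-1}$ such that $z-\sum_{i<j}b_iv_i'$ is parallel to $e$. This vector lies in $(1+dA_{j-1}B_{j-1})K_{n_0}$, and $a_{n_0}\le\rho$. Hence $z-\sum_{i<j}b_iv_i=tv_j$ with $|t|\le1+dA_jB_{j-1}\le B_j$. This gives the second property.

Finally, suppose that two interlacing chains $K,K'$ received the same $\rho$ and the same projected basis. Their $i$th lifts both lie in $A_{j-1}K_{n_0}$, so they differ by $te$ with $|t|\le2A_{j-1}\rho$. They are rounded differently with probability at most $\theta$. The total probability of disagreement is at most $\theta+(j-1)^2\theta+(j-1)\theta\le j^2\theta$.

For $j=d$, the ellipsoid $E(K)=(dA_d)^{-1}\{\sum b_iv_i:\sum b_i^2\le1\}$ has the required properties.
\end{proof}

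\section{A tower of windows}\label{s:windows}

Fix an edge distribution. A \emph{label} is an even function $\ell$ on the range of $X$ with finitely many values, each of positive probability. Suppose that each value determines an ellipsoid $W$, the \emph{window}. The corresponding \emph{observation} of $X$ is $(\ell(X),X+g)$, where $g$ has law $\gamma_W$ given $(X,s)$.

To \emph{resample} a point $x$, we draw a \emph{center} $Z=x+g$ and then draw a point from the conditional law of $X$ given the observation $(\ell(x),Z)$. Once the value of the label is fixed, this makes sense for every $x\in\R^d$. Two properties are immediate.
\begin{itemize}
\item[(R1)] For a fixed value of the label, the laws obtained from $x$ and $x'$ differ by at most $|x-x'|_W$.
\item[(R2)] If $x=X$ and several points are drawn independently with one center, then these points and $X$ are independent and identically distributed given the observation. In particular, $X$ and its resample form an exchangeable pair.
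\end{itemize}

\begin{lemma}\label{tower}
Let $L=R^5$. For $0\le t\le L$ there are moderate partitions $\cP_t$, each refining the previous one, and ellipsoids $E_t(x)=E_t(-x)$, constant on the cells of $\cP_t$, with the following properties. Put $\ell_t=(E_0,\dots,E_t)$, and let $N_t(y)$ be the law of the resample of $y$ with label $\ell_t$ and window $R^{-2}E_t$.
\begin{enumerate}
\item Every cell of $\cP_t$ has diameter at most $dR^{-3}$ in the norm of its ellipsoid $E_t$, and $E_{t+1}(x)\subset dR^{-3}E_t(x)$ for $t<L$.
\item $\Prob\big(\ell_L(X)\ne\ell_L(X+s)\big)\le R^{-2}$.
\item For $t<L$, with probability at least $1-2/d$ the point $y=X$ has the following property. For every linear functional $u$ whose maximum on $E_{t+1}(y)$ is $1$,
$$N_t(y)\big\{x:|u(x-y)|\ge R\big\}\ge\tfrac12d^{-3}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For each ellipsoid $E$ fix a linear map taking the unit ball onto $E$. The \emph{grid} of $E$ is the image of the standard tiling by cubes of side $R^{-3}$. We keep each cell of $\cP_t$ inside one cube of the grid of its ellipsoid $E_t$, and we discard cells of probability zero. Let $E_0$ be a ball containing the range of $X$, and let $\cP_0$ consist of the cubes that meet it. Suppose that stage $t$ has been built.

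\smallskip
\emph{Fitting.} Fix a value $\ell$ of $\ell_t$ and a cube $Q$ of its grid, with center $x_Q$. Let $N_Q$ be the law obtained by resampling $x_Q$ with this value of the label and window $R^{-2}E_t$. By (R1), $\|N_Q-N_t(y)\|\le d/R$ for $y\in Q$ with label $\ell$. Let $D_Q$ be the set of all $z$ such that
$$N_Q\Big\{x:|\psi(x)|\ge\frac{|\psi(z)|}{d+1}\Big\}\ge d^{-3}\quad\text{for every affine function }\psi.$$
This is a bounded intersection of closed slabs, hence compact and convex.

We claim that $X$ lies in its own set $D_Q$ with probability at least $1-2/d$. Suppose that $X\notin D_Q$, as witnessed by $\psi$. Resample $X$ $d^2$ times with one center. With probability at least $1-2/d$, all the new points satisfy $|\psi|<|\psi(X)|/(d+1)$. In that case $X$ has a barycentric coordinate outside $[-1,1]$ with respect to any simplex that they span. By (R2) and Lemma~\ref{simplex}, $(1-2/d)\,\Prob(X\notin D_Q)\le(d+1)/(d^2+1)$, which proves the claim.

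If $D_Q$ has interior points, take a simplex of maximal volume in it, with barycentric coordinates $\beta_0,\dots,\beta_d$. Then $|\beta_i|\le1$ on $D_Q$. Cut $Q$ by the hyperplanes $\beta_i=j/R^2$, where $j\in\Z$ and $|j|\le R^2$, making opposite choices for $Q$ and $-Q$. Doing this for all cubes gives a symmetric partition $\cQ_\ell$ of $\R^d$ into convex polytopes. Its cell $\cQ_\ell(y)$ containing a point $y\in Q\cap D_Q$ satisfies
\begin{equation}\label{fit}
\cQ_\ell(y)-\cQ_\ell(y)\subset dR^{-2}(D_Q-D_Q).
\end{equation}

\emph{Choosing the next window.} Let $n$ be as in Lemma~\ref{ellipsoid}, and let $iS$ denote the $i$-fold sumset, with $0S=\{0\}$. For $x$ with $\ell_t(x)=\ell$ and $0\le i\le n$, put
$$C_i(x)=\bigcap_{w\in iS}\big(\cQ_\ell(x+w)-w\big),\qquad K_i(x)=C_i(x)-C_i(x).$$
The chain $K(x)$ is an even function of $x$. If $x$ and $x+s$ have the same label $\ell_t$, then $C_{i+1}(x+s)\subset C_i(x)+s$, and likewise with the two points exchanged. So their chains interlace.

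As $x$ ranges over one cube, $x+w$ meets at most $2^d$ cubes. Hence the sets $C_i(x)$ are determined by the position of $x$ relative to $M=|S|^n2^dd^{O(1)}$ hyperplanes. Cut each cell of $\cP_t$ by its $M$ hyperplanes. The chain is constant on each piece, and each piece lies in one set $C_n(x)$.

Apply Lemma~\ref{ellipsoid} to these chains and put $E_{t+1}(x)=E(K(x))$. Fix an outcome for which
$$\Prob\big(\ell_t(X)=\ell_t(X+s),\ E_{t+1}(X)\ne E_{t+1}(X+s)\big)\le R^{-7}.$$
Each piece has diameter at most $\Gamma$ in the norm of $E_{t+1}$, so it meets at most $(3\Gamma R^3)^d$ cubes of the new grid. Cutting along these cubes gives $\cP_{t+1}$.

\smallskip
\emph{Verification.} Each stage multiplies the number of cells by at most the moderate number $(M+1)^d(3\Gamma R^3)^d$, which does not depend on $t$. It adds at most $M+2d$ facets to a cell. Since $L=d^{O(1)}$, all the partitions and all the families of chains are moderate.

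Property (1) follows from $E_{t+1}\subset K_0\subset Q-Q$, and (2) follows by summing over $t$. For (3), let $y\in Q\cap D_Q$. By \eqref{fit}, $E_{t+1}(y)\subset dR^{-2}(D_Q-D_Q)$. So some $z\in D_Q$ has $|u(z-y)|\ge R^2/(2d)\ge(d+1)R$. Apply the definition of $D_Q$ to $\psi(x)=u(x-y)$ and use $\|N_Q-N_t(y)\|\le d/R$.
\end{proof}

\section{Proof of Theorem~\ref{cut}}\label{s:cut}

By Lemma~\ref{detector}, it suffices to construct a detector for a given edge distribution. Take the tower from Lemma~\ref{tower}, and replace $s$ by $0$ on the event $\ell_L(X)\ne\ell_L(X+s)$. The result is an edge distribution with the same law of $X$, in which $X$ and $X+s$ always have the same labels. The left side of (D1) changes by at most $4R^{-2}$, which will be negligible in every case below.

\subsection*{A stage with little information}

Let $I_t$ be the mutual information between $s$ and the observation of $X$ with label $\ell_t$ and window $E_t$. This observation can be simulated from the next one by adding Gaussian noise and forgetting $E_{t+1}$. So $0\le I_0\le\dots\le I_L\le\ln|S|$, and we can fix $t\le L-2$ with
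$$I_{t+2}-I_t\le\tfrac12R^{-4}.$$
Write $\ell=\ell_t$, $\ell^+=\ell_{t+1}$, $E=E_t$ and $E^+=E_{t+1}$. We use three kinds of resampling, given by the following pairs of a label and a window:
$$\text{(A) }\ (\ell^+,E),\qquad\text{(B) }\ (\ell^+,R^{-1}E),\qquad\text{(C) }\ (\ell,R^{-2}E).$$
The \emph{record} of a point $X_i$ is $(\ell^+(X_i),Y_i)$, where $Y_i=X_i+\xi_i$ and $\xi_i$ is a fresh sample from $\gamma_{E^+(X_i)}$.

Let $O$ be an observation of $X$ of any of the three kinds, and let $O^+$ be a record of $X$, with independent noises. Then $I(s;O)\ge I_t$. The ellipsoid $2E_{t+2}$ lies in $E^+$ and in all three windows, so the pair $(O,O^+)$ can be simulated from the observation defining $I_{t+2}$. Hence $I(s;O^+\mid O)\le I_{t+2}-I_t$, and Pinsker's inequality gives
\begin{equation}\label{pinsker}
\E\big\|\mathrm{law}(O^+\mid O,s)-\mathrm{law}(O^+\mid O)\big\|\le R^{-2}.
\end{equation}

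Let $m=d^6$. \emph{Experiment} (A) or (C) from a point $x$ runs as follows. First obtain $X_0$ by resampling $x$ in the way (A) or (C), respectively, and record it. Then obtain $X_1,\dots,X_m$ by resampling $X_0$ in the way (B) with one center $Z$, and record them. We realize $Z$ as $Y_0$ plus an independent Gaussian vector, which is possible because $E^+\subset R^{-1}E$.

Let $\Pi_x$ be the joint law of the translated records $(\ell^+(X_i),Y_i-x)$, $0\le i\le m$. Let $\Pi_{x,s}$ be the same law when every draw is also conditioned on the given value of $s$.

\begin{claim}\label{stable}
For either experiment, $\Pi_{X,s}=\Pi_{X+s,-s}$ and $\E\|\Pi_{X,s}-\Pi_X\|\le(m+1)R^{-2}$. Consequently, $\E\|\Pi_X-\Pi_{X+s}\|\le2(m+1)R^{-2}$.
\end{claim}

\begin{proof}
The law of $X$ given the step $-s$ is the translate by $s$ of its law given the step $s$, and this translation preserves labels. This gives the identity. In the conditioned experiment from $(X,s)$, each of the two centers, together with its label and $s$, has the law of a pair $(O,s)$ as above. Removing the conditioning from the $m+1$ records one at a time and applying \eqref{pinsker} gives the inequality.
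\end{proof}

Take a simplex of maximal volume with vertices among $Y_1,\dots,Y_m$, breaking ties by the indices. Let $Y_*$ be its vertex of least index. Let $B$ be the matrix whose columns are the vectors $2(Y_j-Y_*)$ for the other vertices $Y_j$. The \emph{mark} of the experiment is $\omega=(\ell^+(X_0),\pm B)$. It does not change when all the points are translated or negated.

Put $\Lambda=d^{20}$. Call $\omega$ \emph{fat} if $B$ maps the unit ball onto a set containing $\Lambda E^+$, and \emph{thin} otherwise. For each thin mark choose, measurably, a linear functional $u_\omega$ whose maximum on $E^+$ is $1$ and whose values on the columns of $B$ are at most $\Lambda$ in absolute value. When $x=X$, the point $X_0$ has the law of $X$. So the law of $\omega$ is the same in both experiments.

Let $\nu_x$ be the law of $Y_0$ in experiment (A) from $x$. Let $F_1(x)$ be the law of $Y_0-x$ minus the law of $x-Y_0$. Thus $\|F_1(x)\|$ is the distance between $\nu_x$ and its reflection in $x$. We consider three cases.

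\subsection*{Case 1: $\E\|F_1(X)\|\ge R^{-1}$}

The map $F_1$ is odd, and (D1) follows from Claim~\ref{stable}. If $x$ and $x'$ lie in one cell of $\cP_{t+1}$, then $\|\nu_x-\nu_{x'}\|\le|x-x'|_E$ by (R1). Since $\nu_x$ is a convolution with $\gamma_{E^+}$, translating it by $x-x'$ changes it by at most $|x-x'|_{E^+}$. So $\|F_1(x)-F_1(x')\|\le4dR^{-3}$, and $F_1$ is a detector.

\subsection*{Case 2: the mark is thin with probability at least $\frac12$}

Use experiment (C). Put $\phi=\operatorname{sgn}u_\omega(x-Y_0)$ if $\omega$ is thin and $|u_\omega(x-Y_0)|\ge R/2$, and $\phi=0$ otherwise. Define a signed measure on the space of marks by
$$F_2(x)(\Omega)=\E\big[\phi\cdot\mathbf 1_{\omega\in\Omega}\big],$$
where the experiment starts from $x$. The map $F_2$ is odd.

\begin{claim}\label{thin}
$\E\|F_2(X)\|\ge\frac16d^{-3}$.
\end{claim}

\begin{proof}
Start the experiment from $X$. With probability at least $\frac25$ the mark is thin, $X_0$ has the property in Lemma~\ref{tower}(3), and $|\xi_0|_{E^+}\le d$. Given $X_0$ and all later variables, $X$ has law $N_t(X_0)$ by (R2). Hence $\E|\phi|\ge\frac15d^{-3}$. It remains to rule out cancellation between the two signs.

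By (R2), the point $X_0$ plus a fresh noise and the points $Y_1,\dots,Y_m$ are conditionally independent and identically distributed. Lemma~\ref{simplex} shows that, except with probability $O(d^{-5})$,
\begin{equation}\label{slab}
\omega\text{ is fat}\quad\text{or}\quad|u_\omega(X_0-Y_*)|\le d\Lambda.
\end{equation}
Let $X_0'$ be a copy of $X_0$ that is conditionally independent of everything else given $(X,\ell^+(X_0))$. Then $\E|X_0-X'_0|_E\le4\sqrt d\,R^{-2}$. Drawing the center $Z$ around $X_0'$ instead of $X_0$ would therefore change the joint law of $(X_0',Z,Y_1,\dots,Y_m)$ by at most $4\sqrt d/R$. So \eqref{slab} also holds for $X'_0$, except with probability $O(d^{-5})$.

Thus, outside an event of probability $O(d^{-5})$, a thin mark satisfies
$$|u_\omega(Y_0-X_0')|\le d+2d\Lambda<R/2.$$
Outside this event, $\phi\ne0$ implies that $\phi$ equals $\phi':=\operatorname{sgn}u_\omega(X-X_0')$. The conditional mean of $\phi'$ given $X$ and the whole experiment is a function of $(X,\omega)$ with values in $[-1,1]$. Therefore
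$$\E\|F_2(X)\|\ge\E[\phi\phi']\ge\tfrac15d^{-3}-O(d^{-5}).\qedhere$$
\end{proof}

Both $\phi$ and $\omega$ are functions of the translated records, so (D1) follows from Claim~\ref{stable}.

For (D2), fix a cell $P$ of $\cP_t$. By (R1), the law of the untranslated records varies by at most $d/R$ as the starting point ranges over $P$. Start the experiment from one fixed point of $P$, and consider the random hyperplanes $\{x:u_\omega(x-Y_0)=\pm R/2\}$. The family of sets ``hyperplanes separating two given points'' has VC dimension $O(d\log d)$. Take a $d^{-4}$-net for each of the two random hyperplanes, and cut $P$ by the $d^{O(1)}$ hyperplanes of these nets. Make opposite choices for $P$ and $-P$.

Two points $x,x'$ of the same piece are separated by one of the random hyperplanes with probability at most $2d^{-4}$. Hence $\|F_2(x)-F_2(x')\|\le4d^{-4}+2d/R$, which is less than $\frac16\e d^{-3}$. So $F_2$ is a detector.

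\subsection*{Case 3: $\E\|F_1(X)\|<R^{-1}$ and the mark is fat with probability at least $\frac12$}

Use experiment (A) from $X$. For each fat mark fix one of the two signs of $B$. Let $\zeta$ be an independent standard Gaussian vector. Let $\kappa(\omega)$ be the largest amount by which translation by a column of $B$ changes the law of $X+B\zeta$ given $\omega$. Put $\kappa=0$ for thin marks.

\begin{claim}\label{periods}
$\E\kappa(\omega)=O(d^{-13})$.
\end{claim}

\begin{proof}
Let $e_j$ be the distance between $\nu_{X_0}$ and its reflection in $X_j$. By (R1),
$$e_j\le\|F_1(X_j)\|+2|X_0-X_j|_E,\qquad\text{so}\qquad\E e_j=O(\sqrt d/R).$$
Composing two reflections shows that translation by $2(X_i-X_j)$ changes $\nu_{X_0}$ by at most $e_i+e_j$.

Condition on $X_0$ and all later variables of the experiment, and suppose that $\omega$ is fat. By (R2), $X$ is then distributed as the resample of $X_0$. So the law of $X+B\zeta$ is the convolution of $\nu_{X_0}$ with a Gaussian measure. It is also a convolution with $\gamma_{\Lambda E^+}$. Hence translation by $2(Y_i-Y_j)=2(X_i-X_j)+2(\xi_i-\xi_j)$ changes it by at most $e_i+e_j+2|\xi_i-\xi_j|_{E^+}/\Lambda$. By convexity of the norm,
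$$\E\kappa\le\sum_{j=1}^m\E\big(2e_j+4|\xi_j|_{E^+}/\Lambda\big)=O(m\sqrt d/\Lambda).\qedhere$$
\end{proof}

Now generate $\omega$ by the conditioned experiment $\Pi_{X,s}$ instead. By Claim~\ref{stable}, this changes the law of $(X,s,\omega)$ by $O(mR^{-2})$. So Claim~\ref{periods} remains true, with $\kappa$ defined by the new law. Under the new law, $(X,s)$ given $\omega$ is an edge distribution.

Condition on a fat mark $\omega$, and use the columns of $B$ as a basis. In these coordinates let
$$V=X+\zeta+\upsilon,$$
where $\upsilon$ is independent and uniform in $[-\frac12,\frac12]^d$. The density $p$ of $V$ is positive and even. Convolution with the unit cube turns derivatives into unit differences, so $\|\partial_jp\|\le\kappa$ for all $j$. Consequently,
\begin{equation}\label{smooth}
\|p-p(\cdot+w)\|\le\kappa\sum_j|w_j|\qquad(w\in\R^d).
\end{equation}
By the chain rule there is an index $i$ with $I(s;V_i\mid V_1,\dots,V_{i-1})\le d^{-1}\ln|S|\le d^{-3/4}$. Define
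$$T(v)=\Prob\big(V_i\le v_i\mid V_1=v_1,\dots,V_{i-1}=v_{i-1}\big)-\tfrac12,\qquad\Phi_\omega(x)=\E\,T(x+\zeta+\upsilon).$$
Both functions are odd, and $T(V)$ is uniform in $[-\frac12,\frac12]$.

\begin{claim}\label{quantile}
Given a fat mark $\omega$,
$$\E|\Phi_\omega(X)-\Phi_\omega(X+s)|\le\sqrt2\,d^{-3/8},\qquad\E|\Phi_\omega(X)|\ge\tfrac14-2d^2\kappa-d^{-1/2}.$$
\end{claim}

\begin{proof}
Define $T^s$ in the same way as $T$, conditioning also on $s$. Then $T^s(v)=T^{-s}(v+s)$. Pinsker's inequality gives $\E|T(V)-T^s(V)|\le\frac12\sqrt2\,d^{-3/8}$. The same bound holds for $(V+s,-s)$, which has the law of $(V,s)$. Hence $\E|T(V)-T(V+s)|\le\sqrt2\,d^{-3/8}$, and the first inequality follows.

For fixed $w$, the function $T(\cdot+w)$ is obtained from the density $p(\cdot+w)$ in the same way as $T$ is obtained from $p$. Two distribution functions differ by at most half the distance between their laws. The $p$-average of the distance between the conditional laws of $V_i$ under two densities $p,q$ is at most $2\|p-q\|$. So
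$$\E|T(V+w)-T(V)|\le\|p-p(\cdot+w)\|.$$
Let $\bar T(v)=\E\,T(v+d\zeta')$, where $\zeta'$ is standard Gaussian. By \eqref{smooth}, $\E|\bar T(V)-T(V)|\le d^2\kappa$. Also $|\bar T(v)-\bar T(v')|\le|v-v'|/(2d)$.

Let $V'$ be obtained from the same $X$ with fresh noises. Then $\E|V-V'|\le2\sqrt d$, and so
$$\E|T(V)-\Phi_\omega(X)|\le\E|T(V)-T(V')|\le2d^2\kappa+d^{-1/2}.$$
Since $\E|T(V)|=\frac14$, the second inequality follows.
\end{proof}

Put $\Phi_\omega=0$ for thin marks, and for marks at which the construction above is undefined. Let $F_3(x)$ be the signed measure with density $\omega\mapsto\Phi_\omega(x)$ with respect to the law of the mark under $\Pi_x$. The map $F_3$ is odd. Claims~\ref{stable}, \ref{periods} and~\ref{quantile} give
$$\E\|F_3(X)\|\ge\tfrac18-o(1),\qquad\E\|F_3(X)-F_3(X+s)\|\le\sqrt2\,d^{-3/8}+O(mR^{-2}).$$
Since $d^{-3/8}=o(\e)$, condition (D1) holds.

If $x$ and $x'$ lie in one cell of $\cP_{t+1}$, then the laws of their marks differ by at most $|x-x'|_E$. For a fat mark,
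$$|\Phi_\omega(x)-\Phi_\omega(x')|\le|B^{-1}(x-x')|\le|x-x'|_{E^+}\le dR^{-3}.$$
This gives (D2), so $F_3$ is a detector. The three cases cover all possibilities, and Theorem~\ref{cut} is proved.\qed

\section{Proof of Theorem~\ref{coloring}}\label{s:coloring}

Call a set \emph{independent} if it contains no points $x,y$ with $x+y\in S$. Fix a large radius $\rho$. We first cover all but a small part of the ball of radius $\rho/2$ by $d^{O(1)}$ independent sets of moderate complexity.

Let $W$ be uniform in the ball of radius $\rho$, and let $s$ be independent and uniform in $S$. Then $(W-s/2,s)$ is an edge distribution. Choose $f_1,f_2,\dots$ successively. Given $f_1,\dots,f_j$, weight each edge $(x,x+s)$ by $2^r$, where $r$ is the number of these functions that separate its ends. After normalization this is again an edge distribution, and Theorem~\ref{cut} provides $f_{j+1}$.

After $n$ steps the total weight is at most $(1+9\e)^n$. So the edges separated more than $20\e n$ times have probability at most $(e^{9}2^{-20})^{\e n}$, which tends to $0$. Call $x$ \emph{good} if, for every $s\in S$, at most $20\e n$ of the functions separate $x$ from $x+s$. Fix $n$ so large that all points of the ball of radius $\rho/2$ are good, except for a set of volume at most $1/\rho$.

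Choose $d$ functions from the list independently and uniformly, and add them with independent random signs. Call the sum $g$, and put
$$J=\{x:g(x+s)>0\text{ for all }s\in S\}.$$
This set is independent. Indeed, if $x,y\in J$ and $x+y=s\in S$, then $g(x)>0$ and $g(-x)=g(y-s)>0$, although $g$ is odd. The complexity of $J$ is at most a moderate number $D$ that does not depend on $\rho$ or $n$.

Let $x$ be good. By the central limit theorem, $g(x)>\sqrt d/2$ with probability at least $\frac14$. Each difference $g(x+s)-g(x)$ is a sum of $d$ independent symmetric variables, bounded by $2$ and of variance at most $80\e$. By Bernstein's inequality, it exceeds $\sqrt d/2$ in absolute value with probability $\exp(-\Omega(d^{1/3}))$. Since $|S|\le\exp(d^{1/4})$, we obtain $\Prob(x\in J)\ge\frac15$.

Regard the possible sets $J$ as the points of a finite probability space. Consider the family of events $\{J:x\in J\}$, where $x$ avoids all the hyperplanes involved. On any $v$ sets $J$ this family has at most $(vD+1)^d$ traces. So its VC dimension is $O(d\log D)=d^{O(1)}$. A $\frac15$-net consists of $d^{O(1)}$ independent sets that cover almost all good points.

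Finally, let $\rho\to\infty$. Describe each of these sets by $D$ affine functions with coefficient vectors of norm $1$, together with a list of sign patterns. Pass to a subsequence along which the number of sets and the lists are constant and the affine functions converge. Let $\cH$ be the union of the zero sets of the limit functions. These functions and the same lists define subsets of $\R^d\setminus\cH$.

Every point outside $\cH$ has a neighborhood on which all the signs are eventually constant and equal to those of the limit. The neighborhood has positive volume, so it is eventually covered. Hence the limit sets cover $\R^d\setminus\cH$. They are independent because any two of their points eventually belong to the approximating set. Use them as color classes.\qed

\section{Proof of Theorem~\ref{main}}\label{s:main}

Let $C\subset G$ be nonempty with $|C|\le\frac13\exp(d^{1/4})$. We shall color $G$ with $d^{O(1)}$ colors so that every monochromatic set symmetric about a point of $C$ is totally bounded. Taking $d$ to be a small power of $k$ then proves the theorem.

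\smallskip
1. Suppose first that $G=\Z^n$. Let $U$ be a real $d\times n$ matrix with algebraically independent entries. It maps any $r\le d$ linearly independent integer vectors to linearly independent vectors, because a suitable minor is a nonzero integer polynomial in the entries. Apply Theorem~\ref{coloring} to
$$S=\{0\}\cup\{\pm2Uc:c\in C\}.$$
If $Ux\notin\cH$, give $x$ the color of $Ux$.

The lattice points that $U$ maps into a given hyperplane span an affine subspace of dimension less than $d$, and $U$ is injective on that subspace. Hence only finitely many $x\in\Z^n$ satisfy both $Ux\in\cH$ and $|Ux|_\infty\le\max_{s\in S}|s|_\infty$. Color these exceptional points arbitrarily. Color the other points with $Ux\in\cH$ by the index and sign of a coordinate of $Ux$ of largest absolute value, using $2d$ new colors.

Two non-exceptional points $x,y$ of the same color have $Ux+Uy\notin S$, so $x+y\ne2c$ for all $c\in C$. Every monochromatic set symmetric about a point of $C$ is therefore finite.

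\smallskip
2. For a general group we argue as in \cite[Section 6]{BC}. Let $H=\langle C\rangle+G[2]$. Its torsion subgroup $H_0$ is a finite union of cosets of $G[2]$, so it is totally bounded, and $H/H_0\cong\Z^n$ for some $n$. Pull back to $H$ the coloring from step 1 for the image of $C$. A monochromatic subset of $H$ symmetric about a point of $C$ lies in finitely many cosets of $H_0$, so it is totally bounded.

On $G\setminus H$, join $x$ to $2c-x$ for each $c\in C$. A closed walk of odd length would give $2x\in2\langle C\rangle$, and hence $x\in H$. So this graph is bipartite, and two more colors complete the coloring.

\smallskip
3. If $G$ is Polish, then $H_0$ is closed and the coloring of $H$ is Borel. The reflections $x\mapsto2c-x$ generate a finitely generated virtually abelian group, which acts freely on $G\setminus H$. We use two results of Conley, Jackson, Marks, Seward and Tucker-Drob \cite[Theorems 1.3 and 1.6]{CJMST}. A free Borel action of a finitely generated group of polynomial growth has finite Borel asymptotic dimension. A locally finite Borel graph of finite Borel asymptotic dimension and chromatic number $\chi$ has a proper Borel coloring with $2\chi-1$ colors. Hence three more colors give a Borel coloring of $G$ with the required property.\qed

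\section{Selected open problems}\label{s:open}

Our proof loses polynomial factors at many places. The analogy with triangulations of projective spaces \cite{FHMNV} suggests the following question.

\begin{problem}
Does Theorem~\ref{main} hold for every $\alpha<\frac12$?
\end{problem}

The proof depends on the fact that $x\mapsto x+s$ is a translation of a real vector space. We do not know whether this structure is necessary.

\begin{problem}
Let a graph have maximum degree $\Delta$ and fractional chromatic number at most $2+\delta$, where $\delta$ is sufficiently small in terms of $\Delta$. Is its chromatic number at most $(\log\Delta)^{O(1)}$?
\end{problem}

\end{document}
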